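\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The minimal resolution conjecture holds asymptotically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal resolution conjecture predicts the graded Betti numbers of general points in $\PP^r$, and it is false for all large $r$. We prove that it is correct to first order as $r\to\infty$, uniformly in the number of points and in every characteristic. The predicted Betti numbers are right up to a factor $1+o(1)$ in all but $o(r)$ degrees, and so is the total Betti number for almost every number of points. In characteristic zero, for a quasipolynomial or larger number of points, we also find the length of the first strand of the resolution to within $o(r)$.
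\end{abstract}

\maketitle

\section{Introduction}

In her work on the syzygies of finite sets, A.~Lorenzini \cite{Lo} conjectured that the graded Betti numbers of $\gamma\ge r+1$ general points of $\PP^r$ are as small as their Hilbert function permits. This \emph{minimal resolution conjecture} is true for $r\le4$ (see \cite{BG,Wa} and the history in \cite{EP}), and A.~Hirschowitz and C.~Simpson \cite{HS} proved it when $\gamma$ is extremely large compared with $r$. On the other hand, D.~Eisenbud and S.~Popescu \cite{EP} explained a counterexample that F.-O.~Schreyer had found by computer, and with Schreyer and C.~Walter \cite{EPSW} they showed that the conjecture fails for every $r\ge6$ other than $9$. This leaves the problem of how large the failure can be, and in particular whether the conjecture gives even the leading term of the Betti numbers when $r$ is large.

In this paper we show that it does. Let $h(d)=\binom{r+d}{d}$, and define an integer $m\ge2$ and a real number $p_*\in(0,r]$, the \emph{turning point}, by
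\begin{equation}
h(m-1)\le\gamma<h(m),\qquad \gamma=\frac{m}{m+p_*}\,h(m).
\end{equation}
Apart from $\beta_{0,0}=1$, the Betti numbers of $\gamma$ general points lie in two strands, and the Hilbert function determines their difference in each degree. For $0\le p\le r$ they can be written
\begin{equation}\label{eq:betti}
\beta_{p+1,p+m}=u_p\big((p_*-p)_++\eps_p\big),\qquad
\beta_{p,p+m}=u_p\big((p-p_*)_++\eps_p\big),\qquad
u_p=\binom rp\frac{\gamma}{m+p},
\end{equation}
with $\eps_p\ge0$. The integer $u_p\eps_p$ counts the \emph{ghost terms}, the free summands that occur in two consecutive steps of the resolution. The conjecture says that $\eps_p=0$. The main terms $|p-p_*|$ are typically of order $r$, and so is the easy bound $\eps_p\le p$. Our main result, Theorem~\ref{thm:main}, is that
\begin{equation}\label{eq:main}
\eps_p\le16\,r^{3/4}(\log r)^{1/4}
\end{equation}
for all $r\ge3$, all $\gamma\ge r+1$ and all $p$, in every characteristic. For polynomially many points the bound improves to $O(\sqrt r)$. Corollary~\ref{cor:total} gives the consequences for the total Betti number. Theorem~\ref{thm:vanish} turns smallness into vanishing for the first strand: in characteristic zero, if $m/\log^2r\to\infty$, that strand ends at $p_*+o(r)$.

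We know of no earlier estimate of this kind that is uniform in $\gamma$. The closest general tool seems to be the stationarity argument of Blomenhofer and Casarotti \cite{BC}. It confines the failure of an invariant interpolation problem to a range of $\gamma$ comparable to the number of conditions per point. Here that number is $\binom rp$, so in the middle of the resolution the argument needs exponentially many points.

We use two special configurations. For each of them the number of ghost terms is bounded by an average, over subsets of the coordinates, of the defect in a scalar interpolation problem. When $m$ is small we put the points on a flag, in the spirit of the Horace method \cite{Hi}, and the defect is the maximum of a random walk. When $m$ is large we put them on a grid, following \cite{Ha,GGR}, and compute the defect with a Fourier transform, as Linial, Meshulam and Rosenthal did for sum complexes \cite{LMR}. Writing Betti numbers as sums over subsets goes back to Hochster \cite{Ho}, and it has been used for asymptotic questions by Erman and Yang \cite{EY}.

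Our results are asymptotic. They do not decide for which pairs $(r,\gamma)$ the conjecture is exactly true, and they give no relative estimate close to the turning point. The last section lists some of the remaining questions.

\subsection{Terminology and notation}
The field $k$ is algebraically closed, $r\ge3$, and $R=k[x_0,\dots,x_r]$. For a finite set $\Gamma\subset\PP^r$ with ideal $I=I(\Gamma)$ we put $\beta_{i,j}=\dim\Tor_i^R(R/I,k)_j$. Logarithms are natural, $y_+=\max(y,0)$, and implied constants are absolute.

Let $E=k^{r+1}$ have basis $e_0,\dots,e_r$. For a set $S$ of indices, $e_S$ is the wedge of the $e_i$, $i\in S$, in increasing order, and $1_S$ is the indicator vector of $S$. Contraction with a linear functional $\ell$ is written $\iota_\ell$. The Koszul differential on $\Lambda E\otimes R$ is $\partial=\sum_ix_i\iota_{e_i^*}$. Fix $m\ge2$ and $0\le p\le r$, and let $Z$ be the space of cycles in $\Lambda^pE\otimes R_m$. Exactness of the Koszul complex gives $Z=\partial(\Lambda^{p+1}E\otimes R_{m-1})$ and the standard formula
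\begin{equation}\label{eq:dim}
D:=\dim Z=\binom rp\gamma_p,\qquad\text{where}\quad
\gamma_p=\frac m{m+p}\,h(m)=\frac{m+r}{m+p}\,h(m-1).
\end{equation}
We write $Z(\Gamma)=Z\cap(\Lambda^pE\otimes I(\Gamma)_m)$ for the cycles that vanish on $\Gamma$.

\section{Ghost terms and interpolation of Koszul cycles}

We first recall why \eqref{eq:betti} holds.

\begin{proposition}\label{prop:betti}
If $\Gamma$ consists of $\gamma$ general points and $h(m-1)\le\gamma<h(m)$, then
\[
\beta_{p+1,p+m}=\dim Z(\Gamma),\qquad
\beta_{p+1,p+m}-\beta_{p,p+m}=D-\gamma\binom rp=u_p(p_*-p).
\]
\end{proposition}

\begin{proof}
We have $I_d=0$ for $d<m$ and $\dim I_d=h(d)-\gamma$ for $d\ge m$, so $I$ is $(m+1)$-regular. In degree $p+m$ the Koszul complex of $I$ therefore begins with $\Lambda^pE\otimes I_m$ and has homology only in its first two terms. These homology groups are $Z(\Gamma)$, of dimension $\beta_{p+1,p+m}$, and a space of dimension $\beta_{p,p+m}$. The difference of the two dimensions is
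\[
\sum_{i=0}^p(-1)^{p-i}\binom{r+1}i\big(h(p+m-i)-\gamma\big)=D-\gamma\binom rp.
\]
Finally, $\gamma_p-\gamma=\gamma(p_*-p)/(m+p)$.
\end{proof}

\begin{definition}
For an integer $N\ge0$, let $K(N)$ be the minimum of $\dim Z(\Gamma)$ over sets of at most $N$ points. Extend $K$ linearly between consecutive integers. The \emph{defect} is
\[
\Delta=\Delta(r,m,p)=(m+p)\,K(\gamma_p)/D.
\]
\end{definition}

By semicontinuity, $N$ general points attain the minimum $K(N)$. The next lemma shows that the single value $K(\gamma_p)$ controls the ghost terms for every $\gamma$.

\begin{lemma}\label{lem:convex}
The function $K$ is nonincreasing and convex, and $\eps_p\le\Delta\le p$ whenever $h(m-1)\le\gamma<h(m)$.
\end{lemma}

\begin{proof}
Let $\Gamma\cup\{P,P'\}$ be $N+2$ general points. The subspaces $Z(\Gamma\cup\{P\})$ and $Z(\Gamma\cup\{P'\})$ of $Z(\Gamma)$ intersect in $Z(\Gamma\cup\{P,P'\})$. Thus $K(N+2)\ge2K(N+1)-K(N)$. Monotonicity is clear.

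If $\gamma\ge\gamma_p$, then $u_p\eps_p=K(\gamma)\le K(\gamma_p)$. If $\gamma\le\gamma_p$, then convexity and $K(0)=D$ give
\[
u_p\eps_p=K(\gamma)-(1-\gamma/\gamma_p)D\le(\gamma/\gamma_p)K(\gamma_p).
\]
In both cases $u_p\eps_p\le(\gamma/\gamma_p)K(\gamma_p)=u_p\Delta$. Since $K(h(m))=0$, convexity also gives $K(\gamma_p)\le pD/(m+p)$.
\end{proof}

\begin{theorem}\label{thm:main}
For $r\ge3$, $m\ge2$ and $1\le p\le r$,
\begin{equation}\label{eq:two}
\Delta\le20\sqrt{mp}\qquad\text{and}\qquad
\Delta\le9r\sqrt{\Big(\frac1m+\frac1p\Big)\log r}.
\end{equation}
Consequently \eqref{eq:main} holds for every $\gamma\ge r+1$ and every $p$.
\end{theorem}

The two inequalities are proved in Sections~\ref{sec:flag} and~\ref{sec:grid}. To deduce \eqref{eq:main}, put $n=\min(m,p)$. The first inequality and $\Delta\le p$ give $\Delta\le20\sqrt{nr}$, and the second gives $\Delta\le9r\sqrt{2(\log r)/n}$. Multiplying these,
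\[
\Delta^2\le180\sqrt2\,r^{3/2}(\log r)^{1/2}<256\,r^{3/2}(\log r)^{1/2}.
\]
For $p=0$ we have $\Delta=0$.

\section{Points on a flag give a random walk}\label{sec:flag}

Let $L_j=\{x_0=\dots=x_{j-1}=0\}\subset\PP^r$ and $F_j=k[x_j,\dots,x_r]_{m-1}$, with $F_{r+1}=0$. Put $A_j=\dim F_j$ and $a_j=A_j-A_{j+1}$. Then $A_0=h(m-1)$ and
\begin{equation}\label{eq:a0}
1\le a_j\le a_0=\frac{m-1}{r+m-1}\,A_0\qquad(0\le j\le r).
\end{equation}
The idea is to put on $L_j$ a number of points proportional to $a_j$. The equations for a cycle then become triangular. The coefficient indexed by a set $S$ is constrained by the points placed on the $L_j$ with $j\in S$, and for most $S$ there are nearly the right number of these at every level of the flag.

\begin{lemma}\label{lem:flag}
For nonnegative integers $n_0,\dots,n_r$,
\[
K(n_0+\dots+n_r)\le\sum_{\substack{S\subset\{0,\dots,r\}\\|S|=p+1}}\kappa(S),\qquad\text{where}\quad
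\kappa(S)=\max_{\min S\le l\le r+1}\ \sum_{\min S\le i<l}\big(a_i-n_i1_S(i)\big).
\]
\end{lemma}

\begin{proof}
We first check that every cycle in $Z$ is $\partial\eta$ for some $\eta=\sum_Se_S\otimes f_S$ with $f_S\in F_{\min S}$. Consider a term $e_S\otimes x_if$, where $x_i$ is the first variable dividing the monomial $x_if$ and $i<\min S$. Modulo the boundary $\partial(e_i\wedge e_S\otimes f)$, it is a signed sum of the terms $e_{S\cup\{i\}\setminus\{j\}}\otimes x_jf$, $j\in S$. These have the required form.

Let $\Gamma_j$ be a general list of $n_j$ points of $L_j\setminus L_{j+1}$, with repetitions if $j=r$, and let $\Gamma$ be the union of the lists. Order the sets $S$ so that $\sum_{i\in S}i$ is nonincreasing. Suppose that $\partial\eta$ vanishes on $\Gamma$ and that $f_{S'}=0$ for all $S'$ preceding $S$. For $j\in S$, the coefficient of $e_{S\setminus\{j\}}$ in $\partial\eta$ is
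\[
\pm x_jf_S+\sum_{i\notin S}\pm x_if_{S\cup\{i\}\setminus\{j\}}.
\]
The terms with $i>j$ are zero by assumption, and those with $i<j$ vanish on $L_j$. Hence $f_S$ vanishes on $\Gamma_j$.

Let $\kappa_j(S)$ be the dimension of the space of forms in $F_j$ that vanish on $\Gamma_i$ for all $i\in S$ with $i\ge j$. Filtering by the first nonzero $f_S$, we obtain $\dim Z(\Gamma)\le\sum_S\kappa_{\min S}(S)$. The restriction $F_j\to F_{j+1}$ is onto, with kernel of dimension $a_j$, and a general point of $L_j$ imposes one condition on any nonzero subspace of $F_j$. Choosing $\Gamma_r,\Gamma_{r-1},\dots$ in turn, we therefore have
\[
\kappa_{r+1}(S)=0,\qquad \kappa_j(S)=\big(\kappa_{j+1}(S)+a_j-n_j1_S(j)\big)_+
\]
for all $S$. Solving this recursion gives $\kappa_{\min S}(S)=\kappa(S)$.
\end{proof}

\begin{lemma}\label{lem:walk}
Let $S$ be a uniformly random subset of $\{0,\dots,r\}$ of size $p+1$, and let $\nu=(p+1)/(r+1)$. Then
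\[
M(S):=\max_l\Big|\sum_{i<l}n_i\big(1_S(i)-\nu\big)\Big|
\quad\text{satisfies}\quad
\EE M(S)\le3\Big(\nu\sum_in_i^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $S'$ contain each index independently with probability $\nu$. Doob's inequality gives $\EE M(S')\le2(\nu\sum n_i^2)^{1/2}$. Obtain $S$ from $S'$ by adding or deleting $\big||S'|-p-1\big|$ uniformly chosen indices. By symmetry, each index is changed with probability at most $\sqrt{\nu/(r+1)}$. The expected change in $M$ is therefore at most $\sqrt{\nu/(r+1)}\sum n_i\le(\nu\sum n_i^2)^{1/2}$.
\end{proof}

\begin{proof}[Proof of the first inequality in Theorem~\ref{thm:main}]
Since $\Delta\le p$, we may assume that $m\le p$. Put $c=(m+r)/(m+p)\ge1$ and $n_j=\lfloor cA_j\rfloor-\lfloor cA_{j+1}\rfloor$, so that $\sum n_j=\lfloor\gamma_p\rfloor$. Note that
\begin{equation}\label{eq:cnu}
\frac{p+1}{m+p}\le c\nu\le1.
\end{equation}
The sum of $a_i-\nu n_i$ over any interval of indices telescopes, and is at most $(1-c\nu)A_0+\nu$. Thus
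\[
\kappa(S)\le(1-c\nu)A_0+\nu+2M(S).
\]
Also $n_j\le2ca_0$, so $\sum n_j^2\le2c^2a_0A_0$. There are $\binom rp/\nu$ sets $S$, and $D=\binom rpcA_0$. Lemmas~\ref{lem:flag} and~\ref{lem:walk}, with \eqref{eq:a0} and \eqref{eq:cnu}, give
\[
\frac{K(\gamma_p)}D\le\frac{\EE\kappa(S)}{c\nu A_0}
\le\frac{m-1}{p+1}+\frac1{A_0}+6\sqrt{\frac{2a_0}{\nu A_0}}
\le\frac mp+6\sqrt{\frac{2m}p}.
\]
Multiplying by $m+p\le2p$, we get $\Delta\le2m+12\sqrt{2mp}\le20\sqrt{mp}$.
\end{proof}

\section{Points on a grid give sum complexes}\label{sec:grid}

When $m$ is comparable to $r$, a few steps of the walk above carry most of its weight, and we need a different configuration. Let $\bar E=\langle e_1,\dots,e_r\rangle$ and $\bar R=k[x_1,\dots,x_r]$, and put
\[
\bar h=\dim\bar R_m=\frac r{r+m}\,h(m).
\]
For a set $U$ of exponent vectors of degree $m$ in $\bar R$, let $\mathcal C(U)$ be the space of Koszul cycles in $\Lambda^p\bar E\otimes\bar R_m$ in which no monomial $x^\alpha$ with $\alpha\in U$ appears.

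\begin{lemma}\label{lem:grid}
There is a set $\Gamma_U$ of $h(m-1)+|U|$ points such that setting $e_0=0$ and $x_0=0$ embeds $Z(\Gamma_U)$ in $\mathcal C(U)$.
\end{lemma}

\begin{proof}
Choose distinct $c_0,\dots,c_m\in k$. For $|\alpha|\le m$ put
\[
P_\alpha=[1:c_{\alpha_1}:\dots:c_{\alpha_r}],\qquad
q_\alpha=x_0^{m-|\alpha|}\prod_{i=1}^r\prod_{l<\alpha_i}(x_i-c_lx_0).
\]
Then $q_\alpha(P_{\alpha'})\ne0$ if and only if $\alpha\le\alpha'$ in each coordinate. In particular the $q_\alpha$ form a basis of $R_m$. Let $\Gamma_U=\{P_\alpha:|\alpha|<m\text{ or }\alpha\in U\}$. By triangularity, the $q_\alpha$ with $|\alpha|=m$ and $\alpha\notin U$ form a basis of $I(\Gamma_U)_m$. Setting $x_0=0$ sends them to the distinct monomials $x^\alpha$.

Write $\omega\in Z(\Gamma_U)$ as $\omega'+e_0\wedge\omega''$, with $\omega'$ and $\omega''$ free of $e_0$. Then $\partial\omega'=-x_0\omega''$. So $\omega'$ determines $\omega$, and $\omega'|_{x_0=0}$ lies in $\mathcal C(U)$. By the first paragraph this restriction determines $\omega'$.
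\end{proof}

We choose $U$ by a congruence. Let $Q\le p$ be a positive integer invertible in $k$, let $0\le b\le Q$, and let $J=\{0,\dots,b-1\}\subset\mathbb Z/Q$. Put $\sigma(\alpha)=\sum_ii\alpha_i\bmod Q$, and for $t\in\mathbb Z/Q$ define
\begin{equation}\label{eq:Ut}
U_t=\{\alpha:|\alpha|=m,\ -\sigma(\alpha)-t\in J\}.
\end{equation}
Let $\ell_0=\sum_ie_i^*$. For $T\subset\{1,\dots,r\}$, let $N_t(T)$ be the space of all $\omega=\sum\omega_Se_S\in\Lambda^pk^T$ such that
\[
\iota_{\ell_0}\omega=0,\qquad\text{and}\qquad \omega_S=0\ \text{ whenever }\ \sigma(1_S)-t\in J.
\]
In multidegree $w$ the Koszul complex has basis $e_S\otimes x^{w-1_S}$, $S\subset\supp w$, and $\partial$ acts as $\iota_{\ell_0}$. Therefore
\begin{equation}\label{eq:split}
\mathcal C(U_t)\cong\bigoplus_{|w|=m+p}N_{t+\sigma(w)}(\supp w).
\end{equation}
The following calculation is modeled on the Fourier argument of \cite{LMR}.

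\begin{lemma}\label{lem:fourier}
Suppose that $T$ meets every residue class modulo $Q$, and fix a subset $T_0\subset T$ of size $Q$. Then
\[
\sum_{t\in\mathbb Z/Q}\dim N_t(T)=\sum_{S\subset T,\ |S|=p}\big(|T_0\setminus S|-b\big)_+ .
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $Q$th root of unity. Replace a tuple $(\omega^t)_{t\in\mathbb Z/Q}$ of elements of $\Lambda^pk^T$ by the tuple $(\phi^j)_{j\in\mathbb Z/Q}$, where
\[
\phi^j_S=\zeta^{-j\sigma(1_S)}\sum_t\zeta^{jt}\omega^t_S,\qquad\text{so that}\qquad
\omega_S^t=\frac1Q\sum_j\zeta^{j(\sigma(1_S)-t)}\phi^j_S .
\]
The factor $\zeta^{-j\sigma(1_S)}$ is the action on $e_S$ of the linear map $e_i\mapsto\zeta^{-ij}e_i$. Put $\ell_j=\sum_{i\in T}\zeta^{ij}e_i^*$. Then $\omega^t\in N_t(T)$ for all $t$ if and only if
\begin{equation}\label{eq:fourier}
\iota_{\ell_j}\phi^j=0\quad(j\in\mathbb Z/Q),\qquad
\sum_j\zeta^{ju}\phi^j=0\quad(0\le u<b).
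\end{equation}

The $Q$ functionals $\ell_j$ are independent, because $T$ meets every residue class. Write $T_0=\{i_j:j\in\mathbb Z/Q\}$ and choose a basis $(f_i)_{i\in T}$ of $k^T$ with $f_{i_j}^*=\ell_j$. The first condition in \eqref{eq:fourier} says that $\phi^j$ involves only the wedges $f_S$ with $i_j\notin S$. For each $S$, the second condition is then a Vandermonde system of $b$ equations in the $|T_0\setminus S|$ remaining coefficients of $f_S$. Such a system has maximal rank.
\end{proof}

To sum over multidegrees, choose a basis element $e_S\otimes x^\alpha$ of $\Lambda^p\bar E\otimes\bar R_m$ uniformly at random. Let $T=\supp(\alpha+1_S)$, let $T_0$ consist of the $Q$ smallest elements of $T$, and put
\begin{equation}\label{eq:XY}
X=|T\setminus S|,\qquad Y=|T_0\setminus S|.
\end{equation}
The next lemma holds for $m=0$ and $m=1$ as well.

\begin{lemma}\label{lem:average}
We have
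\begin{equation}\label{eq:average}
\frac1Q\sum_t\dim\mathcal C(U_t)\le\binom rp\bar h\,\Big(\frac{\EE(Y-b)_+}Q+Qe^{-p/(2Q)}\Big).
\end{equation}
Moreover,
\[
\EE X=\frac{(r-p)m}{r+m-1},\qquad \EE(Y\mid X)=\frac{QX}{p+X}.
\]
Each factorial moment of $X$, and of $Y$ given $X$, is at most that of a Poisson variable with the same mean.
\end{lemma}

\begin{proof}
Given $w=\alpha+1_S$, the set $S$ is uniform among the subsets of $T$ of size $p$. In \eqref{eq:split} use Lemma~\ref{lem:fourier} if $T$ meets every residue class, and $\dim N_t(T)\le\binom{|T|}p$ otherwise. Each class contains at least $r/(2Q)$ of the indices $1,\dots,r$, so $S$ misses some class with probability at most $Qe^{-p/(2Q)}$. This proves \eqref{eq:average}.

Any $i\le m$ specified variables all divide $x^\alpha$ with probability $\prod_{l<i}(m-l)/(r+m-1-l)$, and no factor exceeds the first. This gives the statements about $X$. Those about $Y$ follow in the same way, since $T\setminus S$ is a uniform subset of $T$ of size $X$.
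\end{proof}

In particular $X$, and $Y$ given $X$, have variance at most their means.

\begin{proof}[Proof of the second inequality in Theorem~\ref{thm:main}]
Put $\theta=(1/m+1/p)\log r$. If $\theta>1/24$, then $\Delta\le r\le5r\sqrt\theta$. So assume that $\theta\le1/24$. Then $p\ge24\log r$. One of any two consecutive integers is invertible in $k$, so we can take
\[
\frac p{12\log r}\le Q\le\frac p{6\log r}.
\]

In a multidegree whose support has size $s$, the cycles have dimension $\binom{s-1}p=(1-p/s)\binom sp$. Comparing with \eqref{eq:dim} for $r$ variables, we find
\begin{equation}\label{eq:mu}
\mu:=\EE\frac X{p+X}=\frac{m(r-p)}{r(m+p)},\qquad\text{and hence}\qquad \gamma_p=h(m-1)+\mu\bar h.
\end{equation}
Take $b=\lfloor Q\mu\rfloor$. The average size of $U_t$ is $b\bar h/Q\le\mu\bar h$. By Lemmas~\ref{lem:convex} and~\ref{lem:grid} and Jensen's inequality, $K(\gamma_p)$ is at most the left side of \eqref{eq:average}. Thus
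\begin{equation}\label{eq:DeltaF}
\Delta\le F\Big(\frac1Q+\EE\Big|\frac YQ-\mu\Big|+\frac1{r^2}\Big),\qquad\text{where}\quad
F=\frac{(m+p)\bar h}{\gamma_p}=\frac{r(m+p)^2}{m(r+m)}\le\frac{r(m+p)}m.
\end{equation}

Let $\xi=\EE X$. Then $\xi\le\min(m,r)$ and $p+\xi\ge r(m+p)/(r+m)$. Since
\[
\Big|\frac X{p+X}-\frac\xi{p+\xi}\Big|\le\frac{|X-\xi|}{p+\xi},
\]
the standard deviation of $X/(p+X)$ is at most $\sqrt\xi/(p+\xi)$. Conditioning on $X$, we get
\[
\EE|Y/Q-\mu|\le\sqrt{\mu/Q}+\sqrt\xi/(p+\xi).
\]
We have $F\mu\le r$ and $F\le r^2$, so the four resulting terms of \eqref{eq:DeltaF} satisfy
\[
\frac FQ\le12r\theta\le r\sqrt{6\theta},\qquad
F\sqrt{\frac\mu Q}\le r\sqrt{12\theta},\qquad
\frac{F\sqrt\xi}{p+\xi}\le\sqrt r+\frac p{\sqrt m}\le2r\sqrt\theta,\qquad
\frac F{r^2}\le r\sqrt\theta.
\]
Their sum is less than $9r\sqrt\theta$.
\end{proof}

\section{Total Betti numbers and examples}

By \eqref{eq:betti} and \eqref{eq:main}, in every degree with $|p-p_*|\ge r^{7/8}$ the ghost terms are a fraction $O(r^{-1/8}(\log r)^{1/4})$ of the predicted nonzero Betti number. We now add up the degrees. Let
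\[
B=\sum_{i\ge1}\sum_j\beta_{i,j},\qquad B^*=\sum_pu_p|p-p_*|,
\]
so that $B^*$ is the value of $B$ predicted by the conjecture.

\begin{corollary}\label{cor:total}
For $r\ge64$ and every $\gamma\ge r+1$,
\begin{equation}\label{eq:total}
0\le\frac B{B^*}-1=O\bigg(\frac{\min\{\sqrt{mr},\ r^{3/4}(\log r)^{1/4}\}}{\sqrt r+|p_*-r/2|}\bigg).
\end{equation}
In particular:
\begin{enumerate}
\item for each fixed $A$, the ratio $B/B^*$ is bounded on the range $\gamma\le r^A$;
\item for every $N>r$, we have $B/B^*=1+O(r^{-1/8}(\log r)^{1/4})$ for all but a fraction $O(r^{-1/8})$ of the integers $\gamma\in(r,N]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $u=\sum u_p$ and $\bar p=\sum pu_p/u$. Summing the identity
\[
(r-p)u_p=(p+1)u_{p+1}+\frac{p+1}{m+p}\,u_{p+1}\qquad(0\le p<r)
\]
gives $0\le r-2\bar p\le1$. Hence $B^*\ge(|p_*-r/2|-1/2)u$.

Next, $(m+\bar p)u=2^r\gamma$ and $u_p\le\binom{r+1}{p+1}\gamma/(m+r)$. Thus $u_p/u\le2^{-r}\binom{r+1}{p+1}\le2/\sqrt r$. The indices with $|p-p_*|<\sqrt r/16$ therefore carry at most half of the total weight $u$, and $B^*\ge u\sqrt r/32$. Since $B-B^*=2\sum u_p\eps_p$, Theorem~\ref{thm:main} gives \eqref{eq:total}.

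For (1), note that $m$ is bounded in terms of $A$ when $\gamma\le r^A$ and $r$ is large. For (2) we may assume that $r$ is large. Call $\gamma$ exceptional if $|p_*-r/2|\le r^{7/8}$. For fixed $m$, the quantity $|d\gamma/dp_*|=mh(m)/(m+p_*)^2$ is at least $1/2$ on $[r/4,r]$, and varies there by a factor of at most $16$. So the exceptional integers with this $m$ number $O(r^{-1/8})$ times those with $p_*\in[3r/4,r]$. The latter all come before the former, which proves (2).
\end{proof}

\begin{example}
For $11$ points in $\PP^6$ we have $m=2$ and $p_*=34/11$. Table~\ref{tab:eleven} shows this counterexample, which has one ghost term \cite{EP,EPSW}. In our normalization $\eps_3=1/44$.
\begin{table}[h]
\begin{tabular}{@{}lccccccc@{}}
\toprule
$p$&0&1&2&3&4&5&6\\
\midrule
$u_p(p_*-p)$&17&46&45&4&$-25$&$-18$&$-4$\\
$\beta_{p+1,p+2}$&17&46&45&5&0&0&0\\
$\beta_{p,p+2}$&0&0&0&1&25&18&4\\
\bottomrule
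\end{tabular}
\medskip
\caption{Eleven general points in $\PP^6$}\label{tab:eleven}
\end{table}
\end{example}

\begin{example}
Let $r\to\infty$ with $\gamma/r\to c\ge1$ and $p/r\to x\in(0,1]$. Then $m=2$ and $p_*/r\to1/c$. Theorem~\ref{thm:main} gives the limit shape
\[
\frac{\beta_{p+1,p+2}}{r\binom rp}\to\Big(\frac1x-c\Big)_+,\qquad
\frac{\beta_{p,p+2}}{r\binom rp}\to\Big(c-\frac1x\Big)_+ .
\]
\end{example}

\section{The first strand ends near the turning point}

By \eqref{eq:betti}, $\beta_{p+1,p+m}\ne0$ for $p<p_*$. The conjecture predicts that it vanishes for all $p\ge p_*$.

\begin{theorem}\label{thm:vanish}
There is an absolute constant $C$ with the following property. If $k$ has characteristic zero, $1\le p\le r$, and
\[
p\ge p_*+\frac{Cr\log r}{\sqrt{\min(m,p)}},
\]
then $\beta_{p+1,p+m}=0$.
\end{theorem}

The idea is to use slightly more grid points than before, so that very few cycles survive, and to remove these with a few more points. For this the surviving cycles must be spread evenly over $\Lambda^p\bar E$. We arrange that by cutting the grid into many pieces and permuting the coordinates independently in each piece. The function $K$ depends only on the characteristic, so we take $k=\CC$. Let $\Pi_V$ denote orthogonal projection onto a subspace $V$.

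\begin{lemma}\label{lem:kill}
Let $\mathcal K$ be a space of polynomials with coefficients in $\CC^d$. For each monomial $\mathbf m$ in a finite set, let $V_{\mathbf m}\subset\CC^d$ be a subspace. Suppose that the lexicographically least term of each nonzero element of $\mathcal K$ lies in some $V_{\mathbf m}\,\mathbf m$, and that $\|\sum\Pi_{V_{\mathbf m}}\|\le\lambda$, where $\lambda\ge1$. Then there is a set of at most $\lambda(2+\log d)$ nonzero points on which no nonzero element of $\mathcal K$ vanishes.
\end{lemma}

\begin{proof}
For a subspace $\mathcal K'\subset\mathcal K$, let $V'_{\mathbf m}\subset V_{\mathbf m}$ consist of $0$ and the coefficients of its least terms with monomial $\mathbf m$. Let $V'=\sum V'_{\mathbf m}$. Then
\[
\dim\mathcal K'=\sum\dim V'_{\mathbf m}\le\tr\Big(\Pi_{V'}\sum\Pi_{V_{\mathbf m}}\Big)\le\lambda\dim V'.
\]
Choose $\dim V'$ elements of $\mathcal K'$ whose least terms have independent coefficients. Their wedge product has a nonzero least term. So evaluation of $\mathcal K'$ at a general point has rank at least $\dim\mathcal K'/\lambda$. Since $\dim\mathcal K\le\lambda d$, after $\lceil\lambda\log d\rceil$ points the kernel has dimension at most $\lambda$, and at most $\lambda$ further points reduce it to zero.
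\end{proof}

We use the matrix Chernoff inequality \cite[Theorem 5.1.1]{Tr} in the following form. If $H_i$ are independent positive semidefinite $d\times d$ matrices with $\|H_i\|\le a$, then
\begin{equation}\label{eq:chernoff}
\EE\Big\|\sum H_i\Big\|\le2\Big\|\sum\EE H_i\Big\|+a\log d.
\end{equation}
We also use the scalar Chernoff bound. If the factorial moments of a nonnegative integer random variable are at most those of a Poisson variable of mean $a$, then it exceeds $a+\sqrt{2ay}+y$ with probability at most $e^{-y}$.

\begin{proof}[Proof of Theorem~\ref{thm:vanish}]
Put $n=\min(m,p)$, $\tau=(\log r)/\sqrt n$ and $\mu_0=m/(m+p)$, and let $\mu\le\mu_0$ be as in \eqref{eq:mu}. We will take $C\ge100$, so the hypothesis gives $p\ge100r\tau$ and $\tau\le1/100$. Put
\[
v=\lceil10r(\log r)/n\rceil\le\tau p,\qquad r'=r-v,\qquad Q=\lfloor p/(24\log r)\rfloor.
\]
Write $x=(x_1,\dots,x_{r'})$, and write $z$ for the last $v$ variables. For a monomial $z^\delta$ with $|\delta|\le m$, let $h_\delta$ be the number of monomials in $x$ of degree $m-|\delta|$. Then $\sum h_\delta=\bar h$, and
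\begin{equation}\label{eq:pieces}
\frac{h_\delta}{\bar h}\le\prod_{i<m}\frac{r'+i}{r+i}\le\Big(1-\frac v{2r}\Big)^n\le r^{-5}.
\end{equation}

We first choose $b$. Let $p-v\le j\le\min(p,r')$, and consider \eqref{eq:XY} with $(r',m-|\delta|,j)$ in place of $(r,m,p)$. Put $\xi_0=(r-p)m/(r+m)$ and $M=rm/(r+m)$. Then
\[
\xi_0=\mu(p+\xi_0),\qquad M=\mu_0(p+\xi_0)\ge n/2,\qquad \EE X\le\xi_0+O(\tau M).
\]
By Lemma~\ref{lem:average} and the scalar Chernoff bound, $X\le\xi_0+O(\tau M)$ with probability at least $1-r^{-5}$. In that event $X/(j+X)\le\mu+O(\tau\mu_0)$, because $j\ge(1-\tau)p$. Now $Q\mu_0$ is of order $n/\log r$, so the same bound applies to $Y$ with an error $O(\tau Q\mu_0)$. Hence there is an integer $0\le b\le Q$, independent of $\delta$ and $j$, such that
\begin{equation}\label{eq:b}
b/Q\le\mu+O(\tau\mu_0),\qquad \Pr(Y>b)\le2r^{-5}.
\end{equation}
Also $Qe^{-j/(2Q)}\le r^{-5}$.

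Independently for each $\delta$, form the set \eqref{eq:Ut} in the variables $x$ and degree $m-|\delta|$, with $t$ uniformly random. Apply a uniformly random permutation of these variables, and call the result $U^\delta$. Let $U$ consist of the exponents of all $z^\delta x^\alpha$ with $\alpha\in U^\delta$. Then $\EE|U|=b\bar h/Q$.

For $|w|=m-|\delta|+j$, let $N_{\delta,w}\subset\Lambda^j\CC^{\supp w}\subset\Lambda^j\CC^{r'}$ be the part of multidegree $w$ in the space of $j$-cycles in the variables $x$ that avoid $U^\delta$, identified as in \eqref{eq:split}. Put
\[
H_{\delta,j}=\sum_{|w|=m-|\delta|+j}\Pi_{N_{\delta,w}}.
\]
Each $e_S$ lies in $\Lambda^j\CC^{\supp w}$ for exactly $h_\delta$ of these $w$, so $\|H_{\delta,j}\|\le h_\delta$. By \eqref{eq:average} and \eqref{eq:b},
\[
\EE\tr H_{\delta,j}\le3r^{-5}\binom{r'}jh_\delta.
\]
The operator $\EE H_{\delta,j}$ commutes with permutations, and its image lies in $\Lambda^j(\ker\ell_0)$. This space is zero if $j=r'$. Otherwise it is an irreducible representation of the symmetric group \cite[Proposition 3.12]{FH}, of dimension $\binom{r'-1}j\ge\binom{r'}j/r$. By Schur's lemma, $\|\EE H_{\delta,j}\|\le3r^{-4}h_\delta$.

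Let $H_\delta=\bigoplus_jH_{\delta,j}\otimes1$, acting on $\Lambda^p\bar E=\bigoplus_j\Lambda^j\CC^{r'}\otimes\Lambda^{p-j}\CC^v$, and let $\lambda=1+\|\sum_\delta H_\delta\|$. From \eqref{eq:chernoff} and \eqref{eq:pieces} we get $\EE\lambda\le8r^{-4}\bar h$. Since $\tau\mu_0\ge r^{-2}$, we can fix an outcome for which
\begin{equation}\label{eq:budget}
|U|+2r\lambda\le\big(\mu+O(\tau\mu_0)\big)\bar h.
\end{equation}

We next apply Lemma~\ref{lem:kill}. For a nonzero $\omega\in Z(\Gamma_U)$, let $\sum_Se_S\otimes f_S$ be the part free of $e_0$, and put
\[
\tilde\omega=\sum_Se_S\otimes f_S\prod_{i\in S,\ i\le r'}x_i .
\]
Order monomials lexicographically by the exponent of $x_0$, then by those of $z$, then by those of $x$. By Lemma~\ref{lem:grid}, the image $\sum_\delta z^\delta\omega_\delta(x)$ of $\omega$ in $\mathcal C(U)$ is nonzero. So the least monomial of $\tilde\omega$ has the form $z^\delta x^w$, where $\delta$ is least with $\omega_\delta\ne0$. Taking the coefficient of $z^\delta$ in the cycle equation shows that $\omega_\delta$ is a cycle for the Koszul differential in $x$ alone. It also avoids $U^\delta$. The coefficient of $z^\delta x^w$ in $\tilde\omega$ therefore lies in $N_{\delta,w}\otimes\Lambda^{p-j}\CC^v$, where $j=|w|-m+|\delta|$.

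Thus the space of all $\tilde\omega$ satisfies the hypotheses of Lemma~\ref{lem:kill}, with $d=\binom rp\le2^r$. Moreover $\tilde\omega$ vanishes wherever $\omega$ does. So adding at most $2r\lambda$ points to $\Gamma_U$ leaves no nonzero cycle. By \eqref{eq:mu} and \eqref{eq:budget}, and since $\mu_0\bar h=r\gamma_p/(r+m)$, we have $K(N)=0$ for some
\[
N\le\gamma_p\Big(1+\frac{O(r\tau)}{r+m}\Big).
\]
On the other hand,
\[
\gamma=\gamma_p\Big(1+\frac{p-p_*}{m+p_*}\Big)\ge\gamma_p\Big(1+\frac{Cr\tau}{r+m}\Big).
\]
The implied constants do not depend on $C$. For large enough $C$ we conclude that $\beta_{p+1,p+m}=K(\gamma)=0$.
\end{proof}

\section{Questions}

\subsection{The size of the defect}
The exponent $3/4$ comes from $m$ near $\sqrt r$, where the two bounds in \eqref{eq:two} meet. Is $\eps_p=o(\sqrt r)$ uniformly? By the proof of Corollary~\ref{cor:total}, this would give $B/B^*\to1$ with no exceptional $\gamma$. Might $\eps_p$ even be bounded?

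\subsection{The overlap of the strands}
Does Theorem~\ref{thm:vanish} have an analogue for bounded $m$, or in positive characteristic? Does the second strand begin at $p_*-o(r)$? Our argument removes cycles by adding general points, and we have no corresponding way to remove relations by deleting points.

\subsection{Exact validity}
Is there a constant $A$ such that the conjecture holds exactly for all $\gamma\ge r^A$?

\end{document}
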